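\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\sprod}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}

\title{Optimal Choice of a Convex Program for\\ Sparse Recovery With Prior Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

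\begin{abstract}
Suppose that the coordinates of a sparse signal are split into blocks, and that the number of nonzero entries in each block is known. Weighted $\ell_1$-minimization can then recover the signal from fewer Gaussian measurements than its unweighted version. Flinth determined the unique weights that minimize an approximation of the recovery threshold. The error of that approximation was bounded by a quantity which can be of order $\sqrt d$ in dimension $d$.

This paper treats the threshold itself, that is, the statistical dimension of the descent cone. We prove that it has a unique minimizer up to scaling, and that no convex regularizer of any kind has a smaller worst-case threshold than the resulting weighted $\ell_1$-norm. Flinth's explicit weights need not be this minimizer, but their threshold exceeds the optimum by at most one. The last fact follows from a general inequality: for every convex function, the usual subdifferential formula for the statistical dimension has an additive error of at most $1$. This constant is sharp.

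\underline{Keywords:} Compressed sensing, weighted basis pursuit, statistical dimension, optimal regularization.
\end{abstract}

\section{Introduction}

A sparse vector $x_0\in\R^d$ can often be reconstructed from $m\ll d$ linear measurements $Ax_0$ by solving a program
\begin{equation}
\min f(x)\ \text{ subject to }\ Ax=Ax_0 \tag{$P_f$}
\end{equation}
with a suitable convex function $f$. If nothing but sparsity is known, the customary choice is the $\ell_1$-norm. In many applications one also knows that some parts of the index set are more densely occupied than others. We model this by a partition $S_1,\dots,S_k$ of $\{1,\dots,d\}$, where a known fraction $\alpha_i$ of $S_i$ belongs to the support of $x_0$. It is then natural to use
\[
\norm{x}_{1,w}=\sum_{j=1}^d w_j\abs{x_j},\qquad w=\sum_{i=1}^k\omega_i\one_{S_i},
\]
with small weights on the dense blocks.

For a Gaussian matrix $A$, the success probability of $(P_f)$ passes from almost $0$ to almost $1$ as $m$ crosses the statistical dimension of the descent cone of $f$ at $x_0$ \cite{ALMT}. We call this number the threshold. Two questions arise. Which weights minimize the threshold? And could some other convex function make better use of the prior information?

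\subsection{Previous results on weights and regularizers}

Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} studied the block model by means of Grassmann angles. For two blocks, Oymak, Khajehnejad and Hassibi \cite{OKH} optimized an upper bound for the threshold and showed that the optimum is additive over the blocks.

Our starting point is the work of Flinth \cite{Flinth}, who treated any number of blocks. He replaced the threshold $M(\omega)$ by the upper bound $\tilde M(\omega)$ obtained from the subdifferential formula of \cite{Stojnic,ALMT}. His main theorem states that $\tilde M$ has a unique minimizer $v^*$ up to scaling. This minimizer solves $k$ scalar equations, and the minimal value $\Psi$ is a sum of contributions of the blocks. The link to the true threshold is his estimate
\begin{equation}\label{eq:old}
0\le \tilde M(\omega)-M(\omega)\le \frac{2\norm{w}_2}{\norm{w_T}_2}\le\frac{2}{\sqrt{\min_i\alpha_i}}\le 2\sqrt d,\qquad T=\supp x_0 .
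\end{equation}
Closely related weights were derived for random supports by Misra and Parrilo \cite{MP} and by D\'iaz, Junca, Rinc\'on and Velasco \cite{DJRV}. The latter authors also computed the projection onto the descent cone, and used it in a stochastic gradient search for local minima of the expected statistical dimension. Extensions to other signal models \cite{DH,DHA} again optimize an upper bound.

The estimate \eqref{eq:old} comes from \cite[Th.~4.3]{ALMT}, and its weight-dependent form is still the one used in the recent paper \cite{Ky}. A result of Foygel and Mackey \cite[Prop.~1]{FM} gives an error of order $\sqrt{M}$ under a decomposability condition, which weighted $\ell_1$-norms satisfy. Daei, Haddadi, Amini and Lotz \cite{DHAL} proved a bound for more general functions, in terms of the Gaussian width and a parameter of the subdifferential. None of these bounds is an absolute constant.

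The search for a best convex regularizer was formalized by Traonmilin, Gribonval and Vaiter \cite{TV,TGV}. They proved that the $\ell_1$-norm is optimal for sparse recovery with respect to criteria based on the restricted isometry property. They also proposed the worst-case volume and the worst-case statistical dimension of the descent cones as criteria. For the volume, they settled the case of $1$-sparse vectors in $\R^3$, among weighted $\ell_1$-norms, and left the general case open \cite[Sec.~2.3 and 2.6]{TGV}. Celentano and Montanari \cite{CM} proved lower bounds for convex penalties in a different setting, namely asymptotic estimation with a prior on the entries.

\subsection{Contributions of this paper}

We strengthen the main theorem of \cite{Flinth} in three ways. All results are non-asymptotic.

First, we replace the right-hand side of \eqref{eq:old} by $1$. This holds for every convex function, with no structural assumption (Theorem \ref{th:gap}), and the constant cannot be lowered even for the $\ell_1$-norm.

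Second, we prove that the exact threshold $M(\omega)$ has a unique minimizer $\omega^\star$ up to scaling (Theorem \ref{th:unique}). The reason is that, after normalization, $M$ is a convex function of the \emph{squared} weights.

Third, we show that every convex $f:\R^d\to\R$ is dominated by a weighted $\ell_1$-norm, both in its worst-case threshold $M(f)$ and in its worst-case success probability for each $m$ (Theorem \ref{th:dominate}). For $k=1$, this shows that the $\ell_1$-norm is optimal for the two worst-case criteria of \cite{TGV} just mentioned, in all dimensions and for all sparsities.

These results are combined in Theorem \ref{th:main}, which gives
\[
\Psi-1\ \le\ \min_{f\text{ convex}}M(f)\ =\ M(\omega^\star)\ \le\ M(v^*)\ \le\ \Psi .
\]
The accuracy of one measurement concerns the location of the phase transition, not its width. Optimality is meant in the worst case over the signals compatible with the prior information, and no knowledge of their amplitudes is assumed.

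\medskip
We write $\pos(t)=\max(t,0)$ and $\R_+=[0,\infty)$. The vector $x_T$ agrees with $x$ on $T$ and vanishes elsewhere. Gaussian vectors $g$ and Gaussian matrices have independent standard normal entries. The polar of a cone $C$ is $C^\circ$, and $C\cong C'$ means that an orthogonal map takes $C$ onto $C'$. The symbol $\preceq$ is the semidefinite order.

\section{Statistical dimensions and the error in the threshold formula}

Throughout, $S_1,\dots,S_k$ is a partition of $\{1,\dots,d\}$ with $d_i=\abs{S_i}$. We fix integers $1\le s_i\le d_i$ with $s=\sum_i s_i<d$, and put $\alpha_i=s_i/d_i$ and $n=d-s$. These are the assumptions of \cite{Flinth}. A set $T$ is \emph{admissible} if $\abs{T\cap S_i}=s_i$ for all $i$, and $\Sigma$ is the set of vectors with admissible support. Weights are vectors $\omega\in\R_+^k\setminus\{0\}$, and $w=\sum_i\omega_i\one_{S_i}$. We speak of a weighted $\ell_1$-norm even if some weights vanish. We call $\omega$ \emph{normalized} if $\sum_i s_i\omega_i^2=1$.

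\begin{defi}
The descent cone of a convex function $f$ at $x$ is
\[
\D(f,x)=\{h:\ f(x+th)\le f(x)\text{ for some }t>0\}.
\]
The statistical dimension of a convex cone $C\subseteq\R^d$ is
\[
\delta(C)=\E\dist^2(g,C^\circ)=\E\big(\norm g_2^2-\dist^2(g,C)\big).
\]
\end{defi}

The statistical dimension is monotone under inclusion, orthogonally invariant, additive over products, and equal to the dimension on subspaces \cite[Prop.~3.1]{ALMT}. The point $x_0$ is the unique solution of $(P_f)$ if and only if $\D(f,x_0)\cap\ker A=\{0\}$. Let $p_m(f,x_0)$ be the probability of this event for a Gaussian $A\in\R^{m\times d}$.

\begin{theo}\cite[Th.~II]{ALMT}\label{th:ALMT}
Let $\eta\in(0,1)$ and $c_\eta=\sqrt{8\log(4/\eta)}$. If $m\ge\delta(\D(f,x_0))+c_\eta\sqrt d$, then $p_m(f,x_0)\ge1-\eta$. If $m\le\delta(\D(f,x_0))-c_\eta\sqrt d$, then $p_m(f,x_0)\le\eta$.
\end{theo}

\begin{defi}
For a convex function $f:\R^d\to\R$, the threshold and the success probability on $\Sigma$ are
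\[
M(f)=\sup_{x\in\Sigma}\delta(\D(f,x)),\qquad p_m(f)=\inf_{x\in\Sigma}p_m(f,x).
\]
For $f=\norm\cdot_{1,w}$ we write $M(\omega)$ and $p_m(\omega)$.
\end{defi}

The next lemma shows that for $\norm\cdot_{1,w}$, all signals in $\Sigma$ are equally hard. In particular, $M(\omega)/d$ is the quantity called $m_{\mathcal S,T,w}$ in \cite{Flinth}. For $a\in\R_+^n$ and a Gaussian vector $(g_0,\dots,g_n)$, put
\begin{gather*}
C(a)=\Big\{(h_0,h)\in\R\times\R^n:\ h_0+\sum_{j=1}^na_j\abs{h_j}\le0\Big\},\qquad G(a)=\delta(C(a)),\\
Q(t)=(g_0-t)^2+\sum_{j=1}^n\pos(\abs{g_j}-ta_j)^2 .
\end{gather*}

\begin{lem}\label{lem:normal}
We have $G(a)=\E\min_{t\ge0}Q(t)$. Let $\omega$ be normalized, and let $a(\omega)\in\R_+^n$ list each $\omega_i$ exactly $d_i-s_i$ times. Then $\D(\norm\cdot_{1,w},x)\cong\R^{s-1}\times C(a(\omega))$ for every $x\in\Sigma$, and so
\[
M(\omega)=s-1+G(a(\omega)).
\]
\end{lem}

\begin{proof}
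The first claim follows from $C(a)^\circ=\{(t,y):t\ge0,\ \abs{y_j}\le ta_j\text{ for all }j\}$. If $T=\supp x$, then
\begin{equation}\label{eq:cone}
\D(\norm\cdot_{1,w},x)=\Big\{h:\ \sum_{j\in T}w_j\sgn(x_j)h_j+\sum_{j\notin T}w_j\abs{h_j}\le0\Big\}.
\end{equation}
The first sum is the scalar product of $h$ with a unit vector of $\R^T$. Completing this vector to an orthonormal basis of $\R^T$ gives the second claim.
\end{proof}

We now recall the approximation studied in \cite{Flinth}. Let $\varphi(t)=\E\pos(\abs{g_1}-t)^2$ and
\[
\Phi(v)=\sum_{i=1}^k\big(s_i(1+v_i^2)+(d_i-s_i)\varphi(v_i)\big),\qquad v\in\R_+^k .
\]
The subdifferential of $\norm\cdot_{1,w}$ at $x\in\Sigma$ consists of the vectors $p$ with $p_j=w_j\sgn x_j$ on the support of $x$ and $\abs{p_j}\le w_j$ elsewhere. Therefore
\[
\tilde M(\omega):=\inf_{\tau>0}\E\dist^2\big(g,\tau\,\partial\norm\cdot_{1,w}(x)\big)=\inf_{\tau>0}\Phi(\tau\omega).
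\]

\begin{theo}\cite[Sec.~3]{Flinth}\label{th:Flinth}
Up to scaling, $\tilde M$ has a unique minimizer. It is the minimizer $v^*$ of $\Phi$, which is given by
\begin{equation}\label{eq:vstar}
s_iv_i^*=(d_i-s_i)\,\E\pos(\abs{g_1}-v_i^*),\qquad i=1,\dots,k.
\end{equation}
The minimal value is
\[
\Psi=\Phi(v^*)=\sum_{i=1}^kd_i\,\psi(\alpha_i),\qquad\psi(\alpha)=\min_{t\ge0}\big(\alpha(1+t^2)+(1-\alpha)\varphi(t)\big).
\]
\end{theo}

Passing from $M$ to $\tilde M$ amounts to exchanging an expectation with an infimum over one real parameter. We show that this exchange costs at most $1$. The proof uses interpolation along the heat flow, a standard method for Gaussian inequalities \cite{BGL}. The key observation is that minimizing over one parameter changes the Hessian by a matrix of rank one.

\begin{theo}\label{th:gap}
For every nonempty closed convex set $K\subseteq\R^d$,
\begin{equation}\label{eq:gap}
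0\le\inf_{\tau>0}\E\dist^2(g,\tau K)-\E\inf_{\tau>0}\dist^2(g,\tau K)\le1 .
\end{equation}
Consequently, if $f$ is a proper convex function, $\partial f(x)\neq\emptyset$ and $x$ does not minimize $f$, then
\[
0\le\inf_{\tau>0}\E\dist^2(g,\tau\,\partial f(x))-\delta(\D(f,x))\le1 .
\]
In particular, $\tilde M(\omega)-1\le M(\omega)\le\tilde M(\omega)$ for all weights $\omega$.
\end{theo}

\begin{proof}
Under the assumptions on $f$, the cone $\D(f,x)^\circ$ is the closure of $\bigcup_{\tau>0}\tau\,\partial f(x)$ \cite[Th.~23.7]{Rock}. Hence it suffices to prove \eqref{eq:gap}, where the left inequality is obvious.

\emph{Smoothing:} Let $F(x,\tau)=\dist^2(x,\tau K)$. This function is jointly convex on $\R^d\times(0,\infty)$, because $\{(y,\tau):\tau>0,\ y\in\tau K\}$ is convex. Moreover,
\[
\norm x_2^2-F(x,\tau)=\sup_{y\in\tau K}\big(2\sprod{x,y}-\norm y_2^2\big)
\]
is convex in $x$. Fix $\epsilon>0$ and define, for $t\ge0$,
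\[
H(t,x,\tau)=\E F(x+\sqrt t\,g,\tau)+\epsilon(\tau+\tau^{-1}),\qquad U(t,x)=\min_{\tau>0}H(t,x,\tau).
\]
The minimum exists since $H\to\infty$ as $\tau\to0$ or $\tau\to\infty$. Both convexity properties pass from $F$ to $H$. Thus $U(t,\cdot)$ is convex, and two applications of Jensen's inequality give
\begin{equation}\label{eq:sandwich}
0\le U(0,x)\le U(t,x)\le U(0,x)+td .
\end{equation}

The first term of $H$ equals $\tau^2N(t/\tau^2,x/\tau)$, where $N(t,x)=\E\dist^2(x+\sqrt t\,g,K)$ is the Gaussian convolution of a continuous function of at most quadratic growth. So $H$ is smooth for $t,\tau>0$. Denoting derivatives by subscripts, we have
\[
H_t=\tfrac12\tr H_{xx},\qquad 0\preceq H_{xx}\preceq2\,\mathrm{Id},\qquad H_{\tau\tau}>0 .
\]

\emph{A differential inequality:} Let $t>0$. The minimizing $\tau$ is the unique solution of $H_\tau=0$, and it is smooth in $(t,x)$ by the implicit function theorem. Evaluating at this $\tau$, we get
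\[
U_t=H_t,\qquad U_{xx}=H_{xx}-R,\qquad R=\frac{H_{x\tau}H_{x\tau}^{\mathsf T}}{H_{\tau\tau}} .
\]
Since $U_{xx}\succeq0$, we have $0\preceq R\preceq H_{xx}\preceq2\,\mathrm{Id}$. The rank of $R$ is at most one, so $\tr R\le2$. Hence
\[
U_t-\tfrac12\tr U_{xx}=\tfrac12\tr R\le1 .
\]

\emph{Interpolation:} We have $0\le U_t\le d$ and $0\preceq U_{xx}\preceq2\,\mathrm{Id}$. As $U\ge0$, the latter implies $\norm{U_x}_2^2\le4U$. Also, $U$ grows at most quadratically in $x$, uniformly for $t\le1$. We may therefore differentiate under the expectation and integrate by parts, which gives
\[
\frac{d}{dt}\,\E\,U(t,\sqrt{1-t}\,g)=\E\big(U_t-\tfrac12\tr U_{xx}\big)(t,\sqrt{1-t}\,g)\le1,\qquad 0<t<1 .
\]
By \eqref{eq:sandwich} and dominated convergence, $\E\,U(t,\sqrt{1-t}\,g)$ is continuous on $[0,1]$. It follows that
\[
\inf_{\tau>0}\E F(g,\tau)\le U(1,0)\le\E\,U(0,g)+1 .
\]
As $\epsilon\downarrow0$, the integrable function $U(0,g)$ decreases to $\inf_{\tau>0}F(g,\tau)$. This proves \eqref{eq:gap}.
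\end{proof}

\section{Optimizing $M(\omega)$ and $M(f)$}

Theorem \ref{th:gap} determines the minimal value of $M(\omega)$ up to $1$, but it does not give uniqueness of the minimizer. For this we study the function $G$ directly.

From now on, $\tau=\tau(g,a)$ denotes the unique minimizer of the strongly convex function $Q$ on $\R_+$, and
\[
r_j=\pos(\abs{g_j}-\tau a_j),\qquad B=\sum_{j=1}^na_jr_j .
\]
The function $Q'(t)/2$ is the minimum, over $J\subseteq\{1,\dots,n\}$, of the increasing affine functions $t(1+\sum_{j\in J}a_j^2)-g_0-\sum_{j\in J}a_j\abs{g_j}$. Hence
\begin{equation}\label{eq:tau}
\tau=\pos(g_0+B)=\pos\Big(\max_J\frac{g_0+\sum_{j\in J}a_j\abs{g_j}}{1+\sum_{j\in J}a_j^2}\Big).
\end{equation}
This is a form of the projection formula in \cite[Sec.~3]{DJRV}. In particular, $\tau>0$ if and only if $g_0>-\sum_ja_j\abs{g_j}$. For $a$ in a bounded set, $\tau$ and $r_j$ are $O(\norm g_2)$, and they are Lipschitz in $a$ with constant $O(\norm g_2)$. The envelope theorem and dominated convergence now show that $G$ is continuously differentiable on $\R_+^n$, up to the boundary, with
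\begin{equation}\label{eq:grad}
\partial_jG(a)=-2\,\E(\tau r_j)<0 .
\end{equation}
The inequality is strict because $\tau r_j>0$ when $g_j\ne0$ and $g_0$ is slightly larger than $-\sum_la_l\abs{g_l}$.

To control the second derivative we need a classical moment comparison \cite{BMP,Borell}: if $X\ge0$ has a log-concave density, then $p\mapsto(\E X^p/\Gamma(p+1))^{1/p}$ is nonincreasing on $(0,\infty)$.

\begin{lem}\label{lem:logconcave}
Let $X$ and $Y$ be linear combinations, with nonnegative coefficients, of the entries of a random vector with a log-concave density on the positive orthant. Then
\[
\E X^2\le2(\E X)^2\qquad\text{and}\qquad\E(XY)\ge\tfrac14\,\E X\,\E Y .
\]
\end{lem}

\begin{proof}
We may assume that neither combination is zero. Then $X$ and $Y$ have log-concave densities by Pr\'ekopa's theorem on marginals \cite{Prekopa}. Comparing $p=1$ with $p=2$ gives the first claim. Comparing $p=1$ with $p\downarrow0$ gives $\exp(\E\log X)\ge e^{-\gamma}\E X$, where $\gamma=0.577\ldots$ is Euler's constant, and likewise for $Y$. By Jensen's inequality,
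\[
\E(XY)\ge\exp(\E\log X+\E\log Y)\ge e^{-2\gamma}\,\E X\,\E Y .
\]
Since $\gamma<\log2$, the second claim follows.
\end{proof}

\begin{prop}\label{prop:convex}
The function $u\mapsto G(\sqrt{u_1},\dots,\sqrt{u_n})$ is strictly convex on $(0,\infty)^n$, and hence convex on $\R_+^n$.
\end{prop}

\begin{proof}
Fix $a\in(0,\infty)^n$ and $z\in\R^n\setminus\{0\}$. Put $a_j(\epsilon)=a_j\sqrt{1+2\epsilon z_j}$ and $\theta(\epsilon)=G(a(\epsilon))$. The squares $a_j(\epsilon)^2$ describe an arbitrary line through an arbitrary point of $(0,\infty)^n$. So it suffices to prove that $\theta''(0)$ exists and is positive.

Let $I=\{j:r_j>0\}$, and define
\begin{gather*}
\kappa=\sum_{j\in I}a_j^2,\qquad W=1+\kappa,\qquad P=\sum_{j\in I}z_ja_j^2,\qquad L=\sum_{j\in I}z_j^2a_j^2,\\
Z=\sum_{j\in I}z_ja_jr_j,\qquad V=\sum_{j\in I}z_j^2a_jr_j .
\end{gather*}

\emph{The second derivative:} By \eqref{eq:grad},
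\[
\tfrac12\theta'(\epsilon)=-\E\Big(\tau(\epsilon)\sum_jr_j(\epsilon)a_j'(\epsilon)\Big).
\]
The integrand is Lipschitz near $\epsilon=0$ with constant $O(\norm g_2^2)$. By \eqref{eq:tau}, almost surely $g_0\ne-\sum_ja_j\abs{g_j}$ and $\abs{g_j}\neq\tau a_j$ for all $j$. For such $g$, either $\tau(\epsilon)=0$ for all small $\epsilon$, or $\tau(\epsilon)$ stays positive and $I$ stays constant. In the second case we differentiate the identity $W\tau=g_0+\sum_{j\in I}a_j\abs{g_j}$. At $\epsilon=0$ we have $a_j'=z_ja_j$ and $a_j''=-z_j^2a_j$, and we obtain
\[
\tau'=\frac{Z-\tau P}{W},\qquad r_j'=-\tau'a_j-\tau z_ja_j\quad(j\in I).
\]
Thus $(\sum_jr_ja_j')'=-\tau'P-\tau L-V$. By dominated convergence, $\theta''(0)$ exists and
\begin{equation}\label{eq:second}
\tfrac12\theta''(0)=\E\Big[\one_{\tau>0}\Big(\tau^2L+\tau V-\frac{(Z-\tau P)^2}{W}\Big)\Big].
\end{equation}

\emph{Integration by parts in $g_0$:} Fix $g_1,\dots,g_n$. The event $\tau>0$ is a half-line $g_0>c$. On it, $\tau=g_0+B$, and $V\ge0$ is a Lipschitz function of $g_0$ with derivative $-L/W$ almost everywhere. If $\phi$ is the standard normal density, then
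\[
\int_c^\infty g_0V\phi\,dg_0=V|_{g_0=c}\,\phi(c)-\int_c^\infty\frac LW\,\phi\,dg_0\ge-\int_c^\infty\frac LW\,\phi\,dg_0 .
\]
So replacing $\tau V$ by $BV-L/W$ in \eqref{eq:second} gives a lower bound.

We now condition on $\tau>0$ and on the value of $I$. Write $\pi_I$ for the probability of this event and $\E_I$ for the conditional expectation. The quantities $\kappa,W,P,L$ become constants, and $I=\emptyset$ contributes nothing. Hence
\begin{equation}\label{eq:hI}
\tfrac12\theta''(0)\ge\sum_{I\ne\emptyset}\pi_Ih_I,\qquad
h_I=\Big(\E_I\tau^2-\frac1W\Big)L+\E_I(BV)-\frac{\E_I(Z-\tau P)^2}{W}.
\end{equation}

\emph{The conditional law:} Fix $I\neq\emptyset$ and write $r=(r_j)_{j\in I}$. Consider the invertible linear substitution
\[
g_0=\tau-B,\qquad\abs{g_j}=\tau a_j+r_j\quad(j\in I).
\]
It turns the conditioning event into $\{\tau>0,\ r_j>0\ (j\in I),\ \abs{g_j}\le\tau a_j\ (j\notin I)\}$, and it gives
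\[
g_0^2+\sum_{j\in I}g_j^2=W\tau^2+\norm r_2^2+B^2 .
\]
Hence $\pi_I>0$, and $\tau$ and $r$ are conditionally independent. Their densities, on $(0,\infty)$ and $(0,\infty)^I$, are proportional to
\[
e^{-W\tau^2/2}\prod_{j\notin I}\PP(\abs{g_j}\le\tau a_j)\qquad\text{and}\qquad\varrho(r)=e^{-(\norm r_2^2+B^2)/2}.
\]
The function $\varrho$ is log-concave. The product over $j\notin I$ is nondecreasing in $\tau$, so $\tau$ stochastically dominates $\abs{g_0}/\sqrt W$ for a standard normal $g_0$. In particular,
\begin{equation}\label{eq:tau2}
\E_I\tau^2\ge1/W .
\end{equation}
Furthermore, $-\sum_{j\in I}a_j\partial_j\varrho=WB\varrho$. Multiply this identity by $\sum_{j\in I}c_jr_j$, where $c_j\ge0$, and integrate by parts over the orthant. The boundary terms are nonnegative, so
\begin{equation}\label{eq:ibp}
W\,\E_I\Big(B\sum_{j\in I}c_jr_j\Big)\ge\sum_{j\in I}c_ja_j .
\end{equation}

\emph{Nonnegativity of $h_I$:} Replacing $z$ by $-z$ does not change $h_I$, so we may assume $\zeta:=P/\kappa\ge0$. Split the sums according to the sign of $z_j$:
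\[
Z=X-Y,\qquad V=V_++V_-,\qquad L=L_++L_- ,
\]
where $X,V_+,L_+$ collect the terms with $z_j>0$. All six quantities are nonnegative. The Cauchy--Schwarz inequality gives
\[
BV_+\ge X^2,\qquad BV_-\ge Y^2,\qquad L\ge L_+\ge\kappa\zeta^2 .
\]
Together with \eqref{eq:ibp} for $c_j=\pos(z_j)^2a_j$, this shows that
\begin{equation}\label{eq:b}
b:=\E_I(BV_+)\ge\max\big(\E_IX^2,\ \kappa\zeta^2/W\big).
\end{equation}
By \eqref{eq:tau2}, we may replace $L$ by $\kappa\zeta^2$ in \eqref{eq:hI}, so that
\[
h_I\ge\Big(\E_I\tau^2-\frac1W\Big)\kappa\zeta^2+b+\E_IY^2-\frac1W\,\E_I(X-Y-\kappa\zeta\tau)^2 .
\]
We expand the square, using $W=1+\kappa$ and the independence of $\tau$ and $r$. The result is $\frac W\kappa h_I\ge T_1+T_2+T_3$, where
\begin{align*}
T_1&=\E_I(\zeta\tau-Y)^2,\\
T_2&=2\zeta\,\E_I\tau\,\E_IX+\frac2\kappa\,\E_I(XY),\\
T_3&=\frac{Wb-\E_IX^2}{\kappa}-\zeta^2 .
\end{align*}
Put
\[
\beta=\min\big(\E_IX^2/\kappa,\ \zeta^2/W\big),\qquad q=2\zeta\,\E_I\tau\,\E_IY\ge0 .
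\]
From \eqref{eq:b} we get both $T_3\ge-\E_IX^2/\kappa$ and $T_3\ge b-\zeta^2\ge-\zeta^2/W$. Thus $T_3\ge-\beta$. From \eqref{eq:tau2} we get $T_1\ge\zeta^2/W-q$, and thus $T_1\ge\pos(\beta-q)$. Finally, Lemma \ref{lem:logconcave} and the inequality of arithmetic and geometric means give
\[
T_2\ge\E_IX\Big(2\zeta\,\E_I\tau+\frac{\E_IY}{2\kappa}\Big)\ge\sqrt{\frac{2q(\E_IX)^2}{\kappa}}\ge\sqrt{q\beta}\ge\min(q,\beta).
\]
Since $\pos(\beta-q)+\min(q,\beta)=\beta$, we conclude that $h_I\ge0$.

\emph{Strictness:} Choose $j$ with $z_j\ne0$ and take $I=\{j\}$. Then $\zeta>0$, $\E_IX>0$ and $Y=0$. So $q=0$, $T_1+T_3\ge0$ and $T_2>0$. Hence $h_I>0$, and \eqref{eq:hI} yields $\theta''(0)>0$.
\end{proof}

We can now prove the counterpart of Theorem \ref{th:Flinth} for the exact threshold. Let $N_i\subseteq\{1,\dots,n\}$ be the set of the $d_i-s_i$ coordinates of $a(\omega)$ that belong to the block $S_i$.

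\begin{theo}\label{th:unique}
On the normalized weights, $M$ is a convex function of $(\omega_1^2,\dots,\omega_k^2)$, and it has exactly one minimizer $\omega^\star$. We have $\omega_i^\star=0$ if and only if $\alpha_i=1$. Moreover, $\omega^\star$ is the only normalized $\omega$ for which there is a $\lambda>0$ with
\begin{equation}\label{eq:exact}
\lambda s_i\omega_i=\sum_{j\in N_i}\E\big(\tau\pos(\abs{g_j}-\tau\omega_i)\big),\qquad i=1,\dots,k,
\end{equation}
where $\tau=\tau(g,a(\omega))$ is given by \eqref{eq:tau}.
\end{theo}

\begin{proof}
In the variables $u_i=\omega_i^2$, the normalized weights form a simplex. By Lemma \ref{lem:normal} and Proposition \ref{prop:convex}, $M$ is continuous and convex on it. Let $\omega$ be a minimizer.

Suppose that $\alpha_i=1$ and $\omega_i>0$. The weight $\omega_i$ does not occur in $a(\omega)$. We can set it to zero and restore the normalization by raising some $\omega_l$ with $\alpha_l<1$. By \eqref{eq:grad} this lowers $M$, a contradiction.

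Suppose that $\alpha_i<1$ and $\omega_i=0$. Replace $\omega_i$ by a small $\epsilon>0$, and multiply the other weights by $\sqrt{1-s_i\epsilon^2}=1-O(\epsilon^2)$. By \eqref{eq:grad}, $M$ changes by $-c\epsilon+o(\epsilon)$ with $c>0$, again a contradiction.

So every minimizer lies in the relative interior of the face $\{u_i=0\text{ whenever }\alpha_i=1\}$. There, $a(\omega)$ has positive entries and determines $\omega$. By Proposition \ref{prop:convex}, $M$ is strictly convex on this relative interior. The minimizer is therefore unique, and it is the only point of this set that satisfies the Lagrange condition. By \eqref{eq:grad}, that condition is \eqref{eq:exact}. Conversely, every normalized solution of \eqref{eq:exact} lies in this set, because the right-hand side is positive exactly when $\alpha_i<1$.
\end{proof}

The equations \eqref{eq:exact} have the same form as \eqref{eq:vstar}, with a random scale $\tau$ in place of a deterministic one. Convexity also shows that, in the block model, a local search for the weights such as the one in \cite{DJRV} cannot meet a local minimum of $M$ that is not global.

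We turn to arbitrary convex functions. As in \cite[Lemma~4]{TGV}, we consider the intersection of a sublevel set of $f$ with the signal model. The additional idea is to select the boundary point that is closest to the origin. This point is a hard signal for $f$, and its block norms tell us which weights to use instead.

\begin{theo}\label{th:dominate}
For every convex $f:\R^d\to\R$ there are weights $\omega$ such that
\[
M(f)\ge M(\omega)\qquad\text{and}\qquad p_m(f)\le p_m(\omega)\quad\text{for all }m .
\]
\end{theo}

\begin{proof}
\emph{The hard signal:} The closure $\bar\Sigma$ of $\Sigma$ is the union of the coordinate subspaces $\R^T$ with $T$ admissible. It contains all coordinate axes, so its convex hull is $\R^d$. If $f$ is bounded above on $\bar\Sigma$, it is therefore bounded above on $\R^d$, and hence constant. Then all descent cones equal $\R^d$, and any $\omega$ will do.

Otherwise, let $x$ be a point of minimal Euclidean norm in the nonempty closed set $\{y\in\bar\Sigma:f(y)\ge f(0)+1\}$, and let $R=\norm x_2>0$. By continuity,
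\begin{equation}\label{eq:ball}
f(y)\le f(x)=f(0)+1\qquad\text{for all }y\in\bar\Sigma\text{ with }\norm y_2\le R .
\end{equation}
Choose an admissible $T\supseteq\supp x$, and define normalized weights by
\[
\omega_i=\frac{\norm{x_{S_i}}_2}{R\sqrt{s_i}} .
\]

\emph{The subgradients at $x$:} Let $p\in\partial f(x)$. The subgradient inequality at $0$ gives $\sprod{p,x}\ge1$. It also gives $\sprod{p,y}\le\sprod{p,x}$ for every $y$ in \eqref{eq:ball}. Hence, for every admissible $T'$,
\[
R\norm{p_{T'}}_2\le\sprod{p,x}\le R\norm{p_T}_2 .
\]
Taking $T'=T$ shows that $p_T=\lambda x/R$ for some $\lambda>0$. Next, let $j\in S_i\setminus T$. For each $l\in S_i\cap T$, the set $T'=(T\setminus\{l\})\cup\{j\}$ is admissible, so $p_j^2\le p_l^2$. Averaging over $l$ gives $\abs{p_j}\le\lambda\omega_i$.

It follows that $\sprod{p,h}<0$ for all $p\in\partial f(x)$ and all $h$ in the open cone
\[
O=\Big\{h:\ \sprod{x/R,h}+\sum_{j\notin T}w_j\abs{h_j}<0\Big\}.
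\]
The directional derivative of $f$ at $x$ is $\max_{p\in\partial f(x)}\sprod{p,h}$ \cite[Th.~23.4]{Rock}. Thus for each $h\in O$ there is a $t>0$ with $f(x+th)<f(x)$. Since $x/R$ is a unit vector of $\R^T$, we also have $\bar O\cong\R^{s-1}\times C(a(\omega))$. By Lemma \ref{lem:normal},
\[
\delta(\bar O)=M(\omega),\qquad\PP(\bar O\cap\ker A\ne\{0\})=1-p_m(\omega).
\]

\emph{Passing to $\Sigma$:} Choose $x_\nu\in\Sigma$ with $x_\nu\to x$, and put $D_\nu=\D(f,x_\nu)$. The strict inequality $f(x+th)<f(x)$ persists near $x$. So each $h\in O$ lies in $D_\nu$ for all large $\nu$. In particular, $\limsup_\nu\dist(g,D_\nu)\le\dist(g,\bar O)$ for every $g$. Since $0\notin O$, Fatou's lemma gives
\[
M(f)\ge\liminf_\nu\delta(D_\nu)\ge M(\omega),\qquad1-p_m(f)\ge\PP(O\cap\ker A\ne\emptyset).
\]

It remains to check that, almost surely, $\ker A$ meets $O$ whenever it contains a nonzero point $h$ of $\bar O$. The cone $\bar O$ has finitely many faces. Almost surely, the restriction of $A$ to the span of each face is injective or surjective. Let $F$ be the face that contains $h$ in its relative interior. Then $A$ is not injective on the span of $F$, so it is surjective there. Pick $o\in O$, and pick $y$ in the span of $F$ with $Ay=Ao$. For large $t$ we have $th-y\in F$, and then $o+th-y\in O\cap\ker A$.
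\end{proof}

For a single block there is only one weighted norm up to scaling, so we obtain the following.

\begin{cor}\label{cor:l1}
Let $1\le s<d$. Among all convex functions $f:\R^d\to\R$, the $\ell_1$-norm minimizes $\sup_x\delta(\D(f,x))$ and maximizes $\inf_xp_m(f,x)$ for every $m$. Here $x$ ranges over the vectors with at most $s$ nonzero entries.
\end{cor}

\begin{proof}
Apply Theorem \ref{th:dominate} with $k=1$. Admitting sparser vectors cannot improve the worst case for $f$. It does not change the worst case for the $\ell_1$-norm, because by \eqref{eq:cone} setting entries of $x$ to zero shrinks the descent cone.
\end{proof}

For $m=d-1$, the quantity $\inf_xp_m(f,x)$ is the non-uniform compliance measure $A_\Sigma^{NU}(f)$ of \cite[Eq.~(8) and (9)]{TGV}. Corollary \ref{cor:l1} thus shows that the $\ell_1$-norm maximizes it. We make no claim about the uniform measure of that paper.

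We now collect our results. Let $\mu_i$ be the exact threshold for the $i$-th block alone, that is, the statistical dimension of the descent cone of the $\ell_1$-norm at a vector of $\R^{d_i}$ with $s_i$ nonzero entries.

\begin{theo}[Main theorem]\label{th:main}
Let $1\le s_i\le d_i$ and $s<d$, and let $v^*$ and $\Psi$ be as in Theorem \ref{th:Flinth}.
\begin{enumerate}[(i)]
\item The exact threshold $M(\omega)$ has a minimizer $\omega^\star$, which is unique up to a positive factor and is characterized by \eqref{eq:exact}.
\item Every convex function $f:\R^d\to\R$ satisfies $M(f)\ge M(\omega^\star)$.
\item We have $\Psi-1\le M(\omega^\star)\le M(v^*)\le\Psi$. In particular, $M(v^*)\le M(f)+1$ for every convex $f:\R^d\to\R$.
\item There is a $t>0$ with $\sum_is_i(t\omega_i^\star-v_i^*)^2\le1$.
\item We have $\sum_i\mu_i\le M(\omega^\star)\le\sum_i\mu_i+k$.
\end{enumerate}
\end{theo}

\begin{proof}
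Since $M$ is invariant under scaling of the weights, (i) is Theorem \ref{th:unique}. Part (ii) then follows from Theorem \ref{th:dominate}. Theorems \ref{th:Flinth} and \ref{th:gap} give
\[
\Psi-1\le\tilde M(\omega^\star)-1\le M(\omega^\star)\le M(v^*)\le\tilde M(v^*)=\Psi,
\]
which is (iii).

For (iv), note that $t\mapsto\Phi(t\omega^\star)$ tends to infinity and has a negative derivative at $0$. So it attains its minimum at some $t>0$. By the chain above, $\Phi(t\omega^\star)=\tilde M(\omega^\star)\le\Psi+1$. On the other hand, $\Phi(v)-\sum_is_iv_i^2$ is convex and $v^*$ minimizes $\Phi$. Hence $\Phi(v)\ge\Psi+\sum_is_i(v_i-v_i^*)^2$ on $\R_+^k$, and (iv) follows.

By \eqref{eq:cone}, the descent cone of $\norm\cdot_{1,w}$ at $x\in\Sigma$ contains the product of the $\ell_1$ descent cones of the blocks of $x$. This gives the lower bound in (v). Theorem \ref{th:gap}, applied in each block, gives $d_i\psi(\alpha_i)\le\mu_i+1$. Together with (iii), this yields the upper bound.
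\end{proof}

In terms of recovery probabilities, Theorem \ref{th:ALMT} gives the following. If $m\ge\Psi+c_\eta\sqrt d$, the weights $v^*$ recover each $x\in\Sigma$ with probability at least $1-\eta$. If $m\le\Psi-1-c_\eta\sqrt d$, then $p_m(f)\le\eta$ for every convex $f:\R^d\to\R$.

\section{Examples}

\emph{The size of the improvement.} In the four-block experiment of \cite{Flinth}, one has $d=100$ and $\min_i\alpha_i=1/70$. The error bound $2/\sqrt{\min_i\alpha_i}$ is then about $16.7$ measurements, and Theorem \ref{th:gap} replaces it by $1$. If $k$ and the $s_i$ are fixed and $d\to\infty$, that bound grows like $\sqrt d$, although $\Psi=O(\log d)$.

\medskip
\emph{The constant $1$ is sharp.} Take $k=1$, $s=N^3$ and $n=N^2$, so that $a_j=N^{-3/2}$ for all $j$. Then $\Psi=s-1+\E Q(t_0)$ for a deterministic $t_0\ge0$, while $M(\omega^\star)=s-1+\E Q(\tau)$. Strong convexity gives $Q(t_0)-Q(\tau)\ge(\tau-t_0)^2$. The derivative of $\tau$ with respect to $g_0$ is $\one_{\tau>0}/W$ almost everywhere, and $W\le1+1/N$. The Cauchy--Schwarz inequality and Gaussian integration by parts therefore give
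\[
\Psi-M(\omega^\star)\ge\E(\tau-t_0)^2\ge\big(\E\,g_0(\tau-t_0)\big)^2\ge\Big(\frac{\PP(\tau>0)}{1+1/N}\Big)^2 .
\]
As $N\to\infty$, the sum $\sum_ja_j\abs{g_j}$ tends to infinity in probability. Hence $\PP(\tau>0)\to1$, and the right-hand side tends to $1$. So no smaller constant is possible in Theorem \ref{th:gap}, or in the bound $\Psi-1\le M(\omega^\star)$.

\medskip
\emph{The weights $v^*$ need not be exactly optimal.} Take $k=2$, $(s_1,d_1)=(1,2)$ and $(s_2,d_2)=(N,N+1)$. Then $n=2$ and $a(\omega)=\omega$. By \eqref{eq:vstar}, $Nv_2^*\to\E\abs{g_1}$ as $N\to\infty$. The number $v_1^*$ does not depend on $N$, and it satisfies $v_1^*=\E\pos(\abs{g_1}-v_1^*)>\E\abs{g_1}-v_1^*$. Thus
\[
\lim_{N\to\infty}Nv_2^*/v_1^*<2 .
\]
For the exact minimizer, \eqref{eq:exact} gives $N\omega_2^\star/\omega_1^\star=\E(\tau r_2)/\E(\tau r_1)$. By \eqref{eq:grad}, this ratio is continuous and bounded for $a\in[0,1]^2$. So $\omega_2^\star=O(1/N)$, and the normalization forces $\omega^\star\to(1,0)$. At $a=(1,0)$, formula \eqref{eq:tau} gives $\tau r_1=\pos(g_1^2-g_0^2)/4$ and $\tau r_2\ge\pos(g_0)\abs{g_2}$. Hence $\E(\tau r_1)=1/(2\pi)$ and $\E(\tau r_2)\ge1/\pi$, so that
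\[
\lim_{N\to\infty}N\omega_2^\star/\omega_1^\star\ge2 .
\]
For large $N$, the vectors $v^*$ and $\omega^\star$ are therefore not proportional, and uniqueness gives $M(\omega^\star)<M(v^*)$.

\begin{thebibliography}{99}

\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B. McCoy and J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3 (2014), 224--294.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BMP} R.~E. Barlow, A.~W. Marshall and F.~Proschan. Properties of probability distributions with monotone hazard rate. \emph{Ann. Math. Statist.} 34 (1963), 375--389.

\bibitem{Borell} C.~Borell. Complements of Lyapunov's inequality. \emph{Math. Ann.} 205 (1973), 323--331.

\bibitem{CM} M.~Celentano and A.~Montanari. Fundamental barriers to high-dimensional regression with convex penalties. arXiv:1903.10603.

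\bibitem{DH} S.~Daei and F.~Haddadi. How to exploit prior information in low-complexity models. arXiv:1704.05397.

\bibitem{DHA} S.~Daei, F.~Haddadi and A.~Amini. Exploiting prior information in block sparse signals. arXiv:1804.08444.

\bibitem{DHAL} S.~Daei, F.~Haddadi, A.~Amini and M.~Lotz. On the error in phase transition computations for compressed sensing. arXiv:1806.10583.

\bibitem{DJRV} M.~D\'iaz, M.~Junca, F.~Rinc\'on and M.~Velasco. Compressed sensing of data with a known distribution. arXiv:1603.05533.

\bibitem{Flinth} A.~Flinth. Optimal choice of weights for sparse recovery with prior information. \emph{IEEE Trans. Inf. Theory} 62 (2016). arXiv:1506.09054.

\bibitem{FM} R.~Foygel and L.~Mackey. Corrupted sensing: novel guarantees for separating structured signals. \emph{IEEE Trans. Inf. Theory} 60 (2014), 1223--1247.

\bibitem{KXAH} M.~A. Khajehnejad, W.~Xu, A.~S. Avestimehr and B.~Hassibi. Analyzing weighted $\ell_1$ minimization for sparse recovery with nonuniform sparse models. \emph{IEEE Trans. Signal Process.} 59 (2011), 1985--2001.

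\bibitem{Ky} Vu Khac Ky. Fisher widths: local learning geometry and anisotropic recovery. arXiv:2607.20578.

\bibitem{MP} S.~Misra and P.~A. Parrilo. Weighted $\ell_1$-minimization for generalized non-uniform sparse model. \emph{IEEE Trans. Inf. Theory} 61 (2015).

\bibitem{OKH} S.~Oymak, M.~A. Khajehnejad and B.~Hassibi. Recovery threshold for optimal weight $\ell_1$ minimization. \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Stojnic} M.~Stojnic. Various thresholds for $\ell_1$-optimization in compressed sensing. arXiv:0907.3666.

\bibitem{TGV} Y.~Traonmilin, R.~Gribonval and S.~Vaiter. A theory of optimal convex regularization for low-dimensional recovery. arXiv:2112.03540.

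\bibitem{TV} Y.~Traonmilin and S.~Vaiter. Optimality of 1-norm regularization among weighted 1-norms for sparse recovery: a case study on how to find optimal regularizations. arXiv:1803.00773.

\end{thebibliography}

\end{document}
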